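\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\CI}{\mathrm{CI}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{\bf Honest Inference for Enveloped Huber Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Envelope estimators can have a much smaller asymptotic variance than least
squares or Huber regression. That variance is derived at a fixed parameter with
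a known envelope dimension. We determine how much of the gain is available to a
confidence interval that keeps its level for every envelope dimension up to a
bound $\bar u$. When the bound exceeds the true dimension, the squared length is
governed by the classical envelope variance plus a second explicit term. This
term comes from clusters of predictor eigenvalues that the sample cannot
resolve, and it can erase the whole gain. We prove a lower bound at every normal
model and for every contrast. We also construct one interval that attains the
bound at all of these models, up to factors polynomial in $\bar u$ and $\log p$,
for $p$ up to order $n/(\bar u\log n)^2$. Its guarantees hold in finite samples,
with no condition on eigenvalue gaps, conditioning or signal strength. The errors
need to be symmetric, but may be heteroscedastic and have no moments.

\vskip10pt
\noindent{\bf Keywords:} Envelope model; Heavy-tailed distributions; Honest
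confidence interval; Huber regression; Partial least squares
\end{abstract}

\section{Introduction}
Envelopes were developed by Cook, Li and Chiaromonte (2010) as a way to reduce
variance in multivariate regression. Cook, Helland and Su (2013) introduced the
predictor envelope and identified it with the population model of partial least
squares (Helland, 1990). Cook and Zhang (2015) gave a construction for general
estimators, and Ding et al.\ (2021) treated quantile regression. Zhou, Cook and
Zou (2020) proposed enveloped Huber regression and showed that the asymptotic
gain persists under heavy-tailed and heteroscedastic errors. For partial least
squares with many predictors, Cook and Forzani (2019) obtained prediction rates,
and Basa et al.\ (2024) obtained a limit distribution in the one-component case.

These variance formulas treat the envelope dimension $u$ as known. In
applications $u$ is selected, and the small standard errors are then used to
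declare predictors significant. Zhang and Mai (2018) gave consistent selection
criteria. Eck and Cook (2017) and Eck (2020) averaged over dimensions, and showed
that the bootstrap recovers the variance of the estimator that knows $u$. These
results hold one parameter at a time, and results of that kind do not imply
uniform coverage (Leeb and P\"otscher, 2005). As Eck (2020) points out, the
extent to which selection reduces the gain has been unknown.

In this paper we answer that question for confidence intervals. An interval is
called honest if it has the nominal coverage at every model with $u\le\bar u$.
Let $\sigma^2v_h$ and $\sigma^2v_e$ be the classical asymptotic variances of a
contrast without and with the envelope. We show that at every normal model with
$u<\bar u$, the shortest possible honest interval has length
\begin{equation}\label{main}
\sigma\sqrt{(v_e+\Lambda_n)/n},
\end{equation}
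up to factors polynomial in $\bar u$ and $\log p$, whenever $p$ is at most of
order $n/(\bar u\log n)^2$. Roughly speaking, $\Lambda_n$ is the largest part of
$v_h$ carried by a cluster of $d$ eigenvalues with relative spread at most
$\sqrt{d/n}$. It lies between $v_h/p$ and $v_h$. A single interval attains
\eqref{main} without knowing $u$, and it does so under heavy-tailed
heteroscedastic errors. When $u=\bar u$ and the components are detectable, the
same interval drops the term $\Lambda_n$. Restrictions on $\bar u$ and $p$ cannot
be avoided: the gain is bounded by a constant once $\bar u-u$ is of order
$\sqrt p$, and a spare dimension forces infinite length once $p-u$ is a large
multiple of $n$.

The construction fits no envelope and selects no dimension. Under the envelope
model, the ridge path of a contrast is a rational function of the penalty with at
most $u$ poles. We build a confidence band for this path at complex penalties and
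extrapolate it to penalty zero.

The closest optimality results concern sparse regression, where the basis is
known (Cai and Low, 2004; Cai and Guo, 2017; Xie and Huang, 2026), and linear
functionals of an eigenvector whose eigenvalue is separated from the others
(Koltchinskii, L\"offler and Nickl, 2020; Agterberg, 2023). Here the basis is
unknown and the spectrum is arbitrary. Several of our tools have earlier sources.
The correction of the penalty is the usual one for sample covariance resolvents
(Silverstein, 1995; Knowles and Yin, 2017), and Lemma~\ref{local} is a complex,
uniform form of degrees-of-freedom debiasing (Bellec and Zhang, 2023). Mestre
(2008) used contour integrals to estimate eigenprojections. Random weights in an
M-estimation criterion appear in Jin, Ying and Wei (2001). Our mixture lower
bounds build on the undetectability of weak random spikes (Onatski, Moreira and
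Hallin, 2013) and on the sparse priors of Cai and Low (2004).

Section 2 states the model and defines $v_e$ and $\Lambda_n$. Section 3 constructs
the interval. Section 4 gives the upper and lower bounds, and Section 5 works out
two examples. All proofs are in the Appendix.

\section{The Model}
\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean or operator norm and $\|\cdot\|_F$ for the
Frobenius norm. The norms $\|\cdot\|_{\psi_2}$ and $\|\cdot\|_{\psi_1}$ are the
sub-Gaussian and sub-exponential norms. The transpose $\T$ never involves
conjugation, a scalar added to a matrix means that multiple of the identity, and
$e_j$ is the $j$th coordinate vector. The length of an interval $\CI$ is $|\CI|$.
Throughout, $0<\alpha\le0.1$, $\bar u\ge1$ and $\ell=\log(ep/\alpha)$. Positive
constants $c$ and $C$ depend only on the number $\kappa$ below, and may change from
line to line.

\subsection{Enveloped Huber regression}
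We observe $n$ independent copies of $(y,\bx)$, where
\[
y=\bx^{\T}\beta+\epsilon,\qquad \mathbb E\bx=0,\qquad
\mathrm{var}(\bx)=\Sigma\succ0 .
\]
The target is $\ba^{\T}\beta$ for a given $\ba\in\real^p$. Fix $\sigma>0$ and
$\kappa\ge2$. Let $\cP(\bar u)$ be the class of distributions for which the
following conditions hold, for some spectral decomposition
$\Sigma^{-1}=\sum_j\tau_j\gamma_j\gamma_j^{\T}$.
\begin{itemize}
\item[(i)] Given $\bx$, the error is symmetric about zero. Also
$P(|\epsilon|\le\sigma)\ge1/2$.
\item[(ii)] The scores $\tau_j^{1/2}\gamma_j^{\T}\bx$ are independent, with
densities and $\psi_2$ norms bounded by $\kappa$.
\item[(iii)] The set $J=\{j:\gamma_j^{\T}\beta\ne0\}$ has size $u\le\bar u$.
\end{itemize}
Condition (i) makes $\bx^{\T}\beta$ a conditional minimizer of the Huber loss for
every tuning constant. We call a member of $\cP(\bar u)$ a \emph{normal model} if
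$\bx$ is normal and $\epsilon\sim N(0,\sigma^2)$ is independent of $\bx$. For normal
$\bx$, condition (ii) holds in every eigenbasis. We then choose the basis so that
$\mathrm{span}\{\gamma_j:j\in J\}$ is the envelope, the smallest reducing subspace
of $\Sigma$ that contains $\beta$.

Put $\tilde a_j=\tau_j^{1/2}\gamma_j^{\T}\ba$ and
$\tilde\beta_j=\tau_j^{-1/2}\gamma_j^{\T}\beta$, so that
$\ba^{\T}\beta=\sum_{j\in J}\tilde a_j\tilde\beta_j$. Let
$s_j=\tau_j|\tilde\beta_j|/\sigma$ and define
\[
Q(\zeta)=\sum_{j\in J}\frac{s_j^2}{|\zeta-\tau_j|^2},\qquad
v_h=\sum_{l=1}^p\tilde a_l^2,\qquad
v_e=\sum_{l=1}^p\tilde a_l^2\,\frac{Q(\tau_l)}{1+Q(\tau_l)} .
\]
The last ratio is one when $Q(\tau_l)=\infty$.

\begin{remark}
For normal predictors and independent errors, $v_h$ and $v_e$ multiplied by the
Huber factor are the asymptotic variances of the Huber and enveloped Huber
estimators of $\ba^{\T}\beta$. Indeed, in the eigenbasis the matrix $T$ in
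Corollary 2 of Zhou, Cook and Zou (2020) splits into diagonal-plus-rank-one
blocks, and the Sherman--Morrison formula gives $v_e$. Our proofs do not use this
identification.
\end{remark}

\subsection{The cost of a spare dimension}
A possibly randomized interval $\CI$ is \emph{honest} if
$P(\ba^{\T}\beta\in\CI)\ge1-\alpha$ for all $P\in\cP(\bar u)$. Our benchmark is
\[
L^*(P)=\inf\{L:\ P(|\CI|\le L)\ge1/2\text{ for some honest }\CI\}.
\]
The competing interval may be designed with knowledge of $P$.

For $t,h,m>0$, define
\[
V(t,h)=\sum_{l=1}^p\frac{\tilde a_l^2\,h^2}{(\tau_l-t)^2+h^2},\qquad
\delta_m(t)=\max\big\{\delta:\ m\delta^2\le1\vee\#\{l:|\tau_l-t|\le\delta t\}\big\},
\]
and
\[
\Lambda_m=\max_{1\le j\le p}V\big(\tau_j,\tau_j\delta_m(\tau_j)\big).
\]
The number $\delta_m(t)\in[m^{-1/2},(p/m)^{1/2}]$ is the relative resolution of the
spectrum near $t$ with $m$ observations. For a one-dimensional envelope,
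$v_e=V(\tau_j,s_j)$. Thus $\Lambda_m$ is the envelope variance of one hypothetical
component, placed in the least favorable position, whose strength is at the limit
of resolution. It does not depend on $\beta$.

\begin{proposition}\label{reg}
Let $m\ge4p$ and $L\ge1$. Then $v_h/p\le\Lambda_{Lm}\le\Lambda_m\le v_h$, and
$V(t,t\delta_m(t))\le CL^2\Lambda_{Lm}$ for every $t>0$. In particular,
$\Lambda_m\le CL^2\Lambda_{Lm}$.
\end{proposition}

\section{Interval Estimation}
Let $\rho$ be the Huber loss with tuning constant $2\sigma$, so that $\rho'(r)$ is $r$
clipped to $[-2\sigma,2\sigma]$. Draw independent uniform weights $U_i$ on $(0,1)$,
and let $\hat\beta$ be the minimizer of least norm of
\[
\sum_{i=1}^nU_i\,\rho(y_i-\bx_i^{\T}\beta).
\]
Let $S=n^{-1}\sum_i\bx_i\bx_i^{\T}$ and $N=c_0n/(\bar u\ell)$, where $c_0$ is a small
constant. If $N\le p$, we report the whole real line. Otherwise, for complex $w$
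with $\im w>0$, define
\[
T_w=S(S-1/w)^{-1},\qquad \Phi(w)=w\,(1-\tr T_w/n).
\]
The matrix $T_w$ is the ridge shrinkage matrix with penalty $-1/w$. The map $\Phi$
corrects the penalty for the degrees of freedom used. Further let
\begin{gather*}
\hat A(w)=\|S^{-1/2}T_w\ba\|^2,\qquad
\hat B(w)=\sigma^2+\|S^{1/2}(1-T_w)\hat\beta\|^2,\\
\hat D(w)=p+\|1-T_w\|_F^2+(\re w/\im w)^2,\qquad
\cW=\{w:\im w>0,\ \hat D(w)\le N\}.
\end{gather*}
Call $(t_i,d_i,q_i)_{i\le\bar u}$, with $t_i>0$, $d_i\in\real$ and $q_i\ge0$,
\emph{feasible} if for all $w\in\cW$
\begin{gather}
\Big|\ba^{\T}T_w\hat\beta-\sum_i\frac{d_i\,\Phi(w)}{\Phi(w)-t_i}\Big|^2
\le\frac{\hat A(w)\hat B(w)}{N},\label{F1}\\
\frac12\hat B(w)\le\sigma^2\Big(1+\sum_i\frac{q_i^2}{|\Phi(w)-t_i|^2}\Big)
\le2\hat B(w).\label{F2}
\end{gather}
Our interval $\widehat\CI$ is the closed convex hull of the sums $\sum_id_i$ over all
feasible collections. The true collection is
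$(\tau_j,\tilde a_j\tilde\beta_j,s_j)_{j\in J}$, padded with terms that have
$d_i=q_i=0$.

There are only $3\bar u$ unknowns, whatever the value of $p$. The constraints are
semialgebraic. For fixed $\bar u$, quantifier elimination (Basu, Pollack and Roy,
2006) therefore determines $\widehat\CI$ from $(S,\hat\beta)$ with a number of
arithmetic operations polynomial in $p$.

\begin{remark}
An intercept and a nonzero predictor mean are removed by differencing disjoint
pairs of observations. Differencing also symmetrizes any error that is
independent of $\bx$. A valid $\sigma$ can be found from held-out data, because
symmetry gives $P(|y-\bx^{\T}b|\le t)\le\{1+P(|\epsilon|\le t)\}/2$ for every $b$. Any
upper bound on the third quartile of the absolute residuals of a pilot fit will
therefore do.
\end{remark}

\section{Finite-Sample Theory}
We first give the guarantees for $\widehat\CI$. The sufficiently small constants
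$c_0$ and $c_1$ are fixed in the Appendix, and we put $m=c_1n/(\bar u\ell)^2$.

\begin{theorem}\label{upper}
The interval $\widehat\CI$ is honest for all $n$, $p$ and $\bar u$. If $m\ge4p$, then
for every $P\in\cP(\bar u)$, with probability at least $1-\alpha$,
\[
\ba^{\T}\beta\in\widehat\CI\qquad\text{and}\qquad
|\widehat\CI|\le C\bar u^3\sigma\sqrt{\frac{\ell\,(v_e+\Lambda_m)}{n}} .
\]
\end{theorem}

The next theorem shows that both terms are necessary. Its bounds hold at each
normal model separately, and not only in the worst case.

\begin{theorem}\label{lower}
For each $\eta\in(0,1)$ there are constants $c_\eta,C_\eta>0$ with the following
property. Let $\CI$ have coverage at least $1-\alpha$ at all normal models in
$\cP(\bar u)$. Let $P$ be any one of them, with envelope dimension $u$. Then each of
the following statements holds with $P$-probability at least $1-2\alpha-\eta$.
\begin{itemize}
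\item[(a)] $|\CI|\ge c_\eta\sigma\sqrt{v_e/n}$.
\item[(b)] If $\bar u>u$ and $n\ge4p$, then
$|\CI|\ge c_\eta\sigma\sqrt{\Lambda_n/\{(u+1)n\}}$.
\item[(c)] If $\bar u\ge u+C_\eta\sqrt p$ and $n\ge4p$, then
$|\CI|\ge c_\eta\sigma\sqrt{v_h/n}$.
\item[(d)] If $\bar u>u$, $p-u\ge C_\eta n$ and $\ba$ is not in the envelope, then
$|\CI|=\infty$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{opt}
If $m\ge4p$, then at every normal model $P$ with $u<\bar u$, and for every
$\ba\ne0$,
\[
c\,\bar u^{-1/2}\ \le\ \frac{L^*(P)}{\sigma\sqrt{(v_e+\Lambda_n)/n}}\ \le\
C\,\bar u^5\ell^{5/2}.
\]
The interval $\widehat\CI$ attains the upper bound at all these models
simultaneously.
\end{corollary}

For fixed $p$ and $\alpha$, the two sides are constants free of $n$, $\Sigma$, $\beta$
and $\ba$. The corollary thus covers all sequences along which eigenvalues merge or
components vanish. The classical variance is recovered when the bound $\bar u$ is
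tight and each component is detectable.

\begin{theorem}\label{known}
Let $m\ge4p$ and let $P\in\cP(\bar u)$ have $u=\bar u$. Put
$h_j=9\tau_j\delta_m(\tau_j)$. Suppose that the intervals $[\tau_j-h_j,\tau_j+h_j]$,
$j\in J$, are disjoint and that
\begin{equation}\label{resolved}
\frac{s_j^2}{h_j^2}\ge1+\sum_{i\in J\setminus\{j\}}\frac{s_i^2}{(\tau_i-\tau_j)^2},
\qquad j\in J.
\end{equation}
Then $|\widehat\CI|\le Cu^3\sigma\sqrt{\ell v_e/n}$ with probability at least
$1-\alpha$.
\end{theorem}

At a fixed normal model with $u=\bar u$, these conditions hold for all large $n$.
They affect only the length of the interval, not its coverage.

\begin{remark}
Consider normal models $P_n$ with fixed $u$, $n\ge4p$ and $v_e=o(\Lambda_n)$. Suppose
that under $P_n$ both endpoints of an interval lie within $O_P(\sigma\sqrt{v_e/n})$ of
$\ba^{\T}\beta$. This is what a Wald or bootstrap interval aims for after selecting
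the dimension. The mixtures in the proof of Theorem~\ref{lower}(b) show that its
smallest coverage over $\cP(u+1)$ is at most $\eta+o(1)$ for every $\eta$. That
coverage therefore tends to zero.
\end{remark}

\begin{remark}
We do not claim that the powers of $\bar u$ and $\ell$ are sharp, and we have not
calibrated $c_0$ for numerical use. The symmetry in (i) and the independence in
(ii) are stronger than the moment conditions used in the fixed-$p$ asymptotics of
Zhou, Cook and Zou (2020), although they hold in all the simulation designs of
that paper. The lower bounds apply to any class that contains the normal models.
\end{remark}

\section{Examples}
\subsection{A spherical immaterial part}
The simulation design of Zhou, Cook and Zou (2020) has $p=12$ and $u=2$, and all
entries of $\beta$ equal $0.1$. The eigenvalues of $\Sigma$ are $9$ and $100$ on the
envelope, and $1$ on its complement. With $\sigma=1$, the first coefficient has
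$v_h\approx0.852$ and $v_e\approx0.026$. The nominal reduction in variance is by a
factor of about $33$. However, $\Lambda_n\ge5/6$ for every $n$, so a single spare
dimension removes the gain. The reason is visible directly. Since $\Sigma$ has three
distinct eigenvalues, every $\beta$ has an envelope of dimension at most three.

\subsection{A spread spectrum}
Let $J=\{1\}$, $\tau_1=1/p$ and $\tilde\beta_1=\sigma$. Let $\tau_2,\dots,\tau_p$ be
equally spaced on $[1,2]$, and let $\tilde a_l^2=1/p$ for all $l$. For $n\ge4p$ and
$j\ge2$ we have $\delta_n(\tau_j)\asymp n^{-1/2}+p/n$. Hence
\[
v_h=1,\qquad v_e\asymp\frac1p,\qquad\Lambda_n\asymp\frac1p+\frac pn .
\]
The following statements hold up to logarithms. If $u=1$ is known, honest
intervals obtain the full variance reduction by the factor $p$. With a bounded
number of spare dimensions, they keep it as long as $p\lesssim\sqrt n$. Beyond that
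point the reduction is only $n/p$.

\appendix
\section*{Appendix: Proofs}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We work in the basis $(\gamma_j)$, so that $\Sigma^{-1}=K=\mathrm{diag}(\tau_j)$. For
$\im\zeta>0$, put
\[
A(\zeta)=\sum_l\frac{\tilde a_l^2}{|\zeta-\tau_l|^2},\qquad
D(\zeta)=p+\sum_l\frac{\tau_l^2}{|\zeta-\tau_l|^2}
+\Big(\frac{\re\zeta}{\im\zeta}\Big)^2 .
\]
As $h$ increases, $V(t,h)$ increases, while $V(t,h)/h^2$ and $D(t+\ii h)$ decrease.
Also $V(\tau_j,s_j)\le v_e$ for $j\in J$. If $|t-t'|\le h$, then
$(\tau-t')^2+h^2\le3\{(\tau-t)^2+h^2\}$ for all real $\tau$. Consequently
\begin{equation}\label{shift}
V(t,h)\le3V(t',h),\qquad D(t+\ii h)\le3D(t'+\ii h)\qquad\text{if }|t-t'|\le h.
\end{equation}

\begin{proof}[Proof of Proposition \ref{reg}]
The first chain of inequalities follows from $V(\tau_j,h)\ge\tilde a_j^2$ and
monotonicity. Let $\delta=\delta_m(t)\le1/2$, and let $d$ be the number of $\tau_l$ in
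$[t-t\delta,t+t\delta]$.

Suppose $d\ge1$, so that $m\delta^2\le d$. Cut the interval into $k=\lceil16L\rceil$
equal pieces. One piece contains at least $d/k$ eigenvalues. Let $\tau_j\ge t/2$ be
one of them. The piece has length at most $4\delta\tau_j/k$, and
$Lm(4\delta/k)^2\le d/k$. Hence $\tau_j\delta_{Lm}(\tau_j)\ge2t\delta/k$, which gives
$V(t,t\delta)\le3V(\tau_j,t\delta)\le k^2\Lambda_{Lm}$.

Suppose $d=0$, so that $\delta=m^{-1/2}$. Let $\tau_j$ be an eigenvalue nearest to $t$.
If $|\tau_j-t|>t/2$, then $V(t,t\delta)\le4v_h/m\le\Lambda_{Lm}$. Otherwise
$t\le2\tau_j$. Since $|\tau_l-\tau_j|\le2|\tau_l-t|$ for all $l$, we get
$V(t,t\delta)\le4V(\tau_j,t\delta)\le16L\,V(\tau_j,\tau_j/\sqrt{Lm})\le16L\Lambda_{Lm}$.
\end{proof}

The proof of Theorem~\ref{upper} uses Lemmas \ref{chain}--\ref{extra}. We may assume
$N>p$, so that $p\ell\le c_0n$. Until $c_0$ is fixed, the constants $c$ and $C$ do not
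depend on it. Let $Z$ be the $n\times p$ matrix with rows
$\xi_i^{\T}=\bx_i^{\T}K^{1/2}$, and let $W=Z^{\T}Z/n$. We use standard concentration
results from Vershynin (2018): the bound for sub-Gaussian sample covariance
matrices, the Hanson--Wright and Vapnik--Chervonenkis inequalities, and
sub-Gaussian concentration of Lipschitz functions on the cube.

\begin{lemma}\label{chain}
Let $q\in\{1,2\}$, and let $Y$ be a real random vector with
$\|v^{\T}Y\|_{\psi_q}\le\|v\|$ for all real $v$. Let $f(w)$ be a scalar function times a
fixed vector of complex polynomials of degree at most $p$. With probability at
least $1-e^{-10\ell}$, we have $|f(w)^{\T}Y|\le C\ell^{1/q}\|f(w)\|$ for all $w$.
\end{lemma}
\begin{proof}
Drop the scalar factor and separate real and imaginary parts. It then suffices to
treat a real polynomial map $f$ of degree at most $p$ on $\real^2$. Take $n_0\ge2$
points of the form $f/\|f\|$ that are $\varepsilon$-separated, where $\varepsilon\le1$. A
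random hyperplane through the origin separates a given pair with probability at
least $\varepsilon/\pi$. Hence some $k=\lceil2\pi\varepsilon^{-1}\log n_0\rceil$ hyperplanes
give all the points distinct strict sign vectors. By Warren (1968), $k\ge2$
polynomials of degree at most $p$ in two variables have at most $(2epk)^2$ strict
sign vectors. Thus $n_0\le(Cp\varepsilon^{-1}\log n_0)^2$, and so
$n_0\le(Cp/\varepsilon)^3$.

Now chain along nets of mesh $2^{-j}$, $j\ge0$. By a union bound, outside an event of
probability $e^{-10\ell}/2$, every increment at level $j$ is at most
$C2^{-j}(\ell+j)^{1/q}$. Summing over $j$ proves the lemma.
\end{proof}

\begin{lemma}\label{huber}
With probability at least $1-Ce^{-cn}$, the matrix $Z$ and the values $|\epsilon_i|$
have the following two properties. First, $\|W-1\|\le0.1$. Second, conditionally on
them, $\hat\theta=K^{-1/2}(\hat\beta-\beta)$ coincides with probability at least
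$1-Ce^{-cn}$ with a random vector $\bar\theta$ such that
$\|v^{\T}\bar\theta\|_{\psi_2}\le C\sigma\|v\|/\sqrt n$ for all $v$.
\end{lemma}
\begin{proof}
For a unit vector $v$, the density of $v^{\T}\xi_i$ is at most $\sqrt2\kappa$ (Rudelson
and Vershynin, 2015). Slabs have Vapnik--Chervonenkis dimension $O(p)$. Hence, with
probability at least $1-Ce^{-cn}$, three things hold: $\|W-1\|\le0.1$; at least $0.4n$
indices have $|\epsilon_i|\le\sigma$; and for every unit $v$, at most $0.1n$ indices
have $|v^{\T}\xi_i|\le c$. Condition on such $Z$ and $|\epsilon_i|$.

Let $G_i=U_i\,\mathrm{sign}(\epsilon_i)$, with a random sign if $\epsilon_i=0$. By
condition (i), $G$ is uniform on $[-1,1]^n$. The vector $\hat\theta$ minimizes a convex
function $F_G$ whose gradient is
\[
\nabla F_G(\theta)=-\sum_iG_i\,
\rho'\big(|\epsilon_i|-\mathrm{sign}(G_i)\xi_i^{\T}\theta\big)\,\xi_i .
\]
The $i$th coefficient is continuous and piecewise linear in $G_i$, with slopes
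bounded by $2\sigma$. So the gradient is $C\sigma\sqrt n$-Lipschitz in $G$. Also
$F_{-G}(-\theta)=F_G(\theta)$.

Suppose that at most $0.1n$ indices have $|G_i|\le0.05$. If $\|\theta\|\le\sigma/10$,
then at most $0.02n$ indices have $|\xi_i^{\T}\theta|\ge\sigma$. For each unit $v$, at
least $0.18n$ indices therefore have a residual in $(-2\sigma,2\sigma)$, a weight above
$0.05$, and $|v^{\T}\xi_i|>c$. Thus $F_G$ is $c'n$-strongly convex on this ball.

Let $\mathcal G$ be the set of such $G$ that also satisfy
$\|\nabla F_G(0)\|<c'\sigma n/10$. This set is symmetric. It has probability at least
$1-Ce^{-cn}$, by concentration and the bound
$\mathbb E\|\nabla F_G(0)\|\le C\sigma\sqrt{np}$. For $G\in\mathcal G$, the minimizer
$\theta(G)$ is unique and lies inside the ball. Strong convexity gives
\[
c'n\|\theta(G)-\theta(G')\|\le\|\nabla F_G(\theta(G'))-\nabla F_{G'}(\theta(G'))\|
\le C\sigma\sqrt n\,\|G-G'\|
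\]
on $\mathcal G$. By Kirszbraun's theorem, $\theta(\cdot)$ extends to the cube with the
same Lipschitz constant. Put $\bar\theta=\{\theta(G)-\theta(-G)\}/2$. This vector has
mean zero, equals $\hat\theta$ on $\mathcal G$, and is $C\sigma/\sqrt n$-Lipschitz in $G$.
Concentration on the cube finishes the proof.
\end{proof}

For $w\in\cW$, write $\zeta=\Phi(w)$ and
\[
H=(W-K/w)^{-1},\qquad E=w(\zeta-K)^{-1}.
\]
If $\hat\tau_j$ are the eigenvalues of $S^{-1}$, then $T_w$ has eigenvalues
$w/(w-\hat\tau_j)$, and
\begin{equation}\label{Phi}
\Phi(w)=\Big(1-\frac pn\Big)w-\frac1n\sum_j\hat\tau_j
-\frac1n\sum_j\frac{\hat\tau_j^2}{w-\hat\tau_j}.
\end{equation}
In particular, $\im\zeta=(1-p/n+\|1-T_w\|_F^2/n)\im w$. On $\cW$ we therefore have
\begin{equation}\label{basic}
\|T_w\|_F^2\le2N,\qquad\frac{|w|}{\im w}\le\sqrt N,\qquad
\frac12\le\frac{|\zeta|}{|w|}\le2,\qquad\frac12\le\frac{\im\zeta}{\im w}\le2 .
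\end{equation}
Moreover, $T_w=K^{-1/2}WHK^{1/2}$, and $W^{1/2}HW^{1/2}=OT_wO^{\T}$ for the orthogonal
matrix $O=W^{1/2}K^{-1/2}S^{-1/2}$. So $\|H\|_F$ and $\|T_w\|_F$ agree within a factor
of two when $\|W-1\|\le0.1$.

\begin{lemma}\label{local}
With probability at least $1-\alpha/2$, for all $w\in\cW$ and all
$v\in\{\tilde a,K\tilde\beta,e_1,\dots,e_p\}$,
\begin{equation}\label{loc}
\|(W-\zeta/w)Hv\|_\infty\le C\sqrt{\ell/n}\,\|Hv\|,\qquad
\|Hv-Ev\|\le C\sqrt{c_0}\,\|Hv\|.
\end{equation}
\end{lemma}
\begin{proof}
Fix $v$ and $j$. Write $f=Hv$ and $\nu=(W-\zeta/w)f$. Let $g$ be the $j$th column of $Z$,
and let the subscript $0$ denote deletion of index $j$. Define
\[
M=(1-wZ_0K_0^{-1}Z_0^{\T}/n)^{-1},\qquad r=-wMZ_0K_0^{-1}v_0 .
\]
The rows of $(W-K/w)f=v$ other than $j$ give $f_0=wK_0^{-1}(Z_0^{\T}Zf/n-v_0)$.
Substituting this in $Zf=f_jg+Z_0f_0$, we find
\begin{equation}\label{schur}
Zf=f_jMg+r,\qquad\nu_j=f_j\,(g^{\T}Mg/n-\zeta/w)+g^{\T}r/n .
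\end{equation}

Condition on $Z_0$, which is independent of $g$. The matrix $M-1$ is a linear
combination of at most $p-1$ fixed, mutually orthogonal rank-one projections
$z_kz_k^{\T}$. Both its coefficient vector and $r$ have the form required in
Lemma~\ref{chain}. We apply that lemma to $g$ with $q=2$. We also apply it to
$((z_k^{\T}g)^2-1)_k$ with $q=1$, which the Hanson--Wright inequality permits. Finally,
we use the usual tail bounds for $\|g\|^2$ and $\max_k|z_k^{\T}g|$. Outside an event of
probability $4e^{-10\ell}$, for all $w$,
\begin{align*}
|g^{\T}r|&\le C\sqrt\ell\,\|r\|,\\
|g^{\T}Mg-\tr M|&\le C\sqrt{n\ell}+C\ell\|M-1\|_F,\\
\|Mg\|&\le C\sqrt n+C\sqrt\ell\,\|M-1\|_F .
\end{align*}
Take a union bound over the $p(p+2)$ pairs $(j,v)$, and intersect with the event
$\|W-1\|\le0.1$.

Let $M_1=(1-wZK^{-1}Z^{\T}/n)^{-1}$. Then $\tr M_1=n\zeta/w$ and
$\|M_1-1\|_F=\|T_w\|_F$. The difference $M-M_1$ has rank at most one, and each of the
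two matrices has norm at most $|w|/\im w$. For $w\in\cW$, \eqref{basic} now gives
$|\tr M-n\zeta/w|\le2\sqrt N$ and $\|M-1\|_F\le4\sqrt N$. Since $N\ell\le n$, it follows
that
\[
|g^{\T}Mg/n-\zeta/w|\le C\sqrt{\ell/n},\qquad
\|r\|\le\|Zf\|+|f_j|\,\|Mg\|\le C\sqrt n\,\|f\|.
\]
Inserting these bounds in \eqref{schur} proves the first claim.

Next, $f=Ev-E\nu$. For $v=e_j$ this gives $H_{jj}=E_{jj}(1-\nu_j)$, where
$|\nu_j|\le C\sqrt{\ell/n}\,\|H\|_F\le C\sqrt{c_0}\le1/2$. Hence
$\|E\|_F\le2\|H\|_F\le C\sqrt N$. For each $v$ in the list we conclude that
$\|E\nu\|\le\|E\|_F\|\nu\|_\infty\le C\sqrt{c_0}\,\|f\|$.
\end{proof}

\begin{lemma}\label{band}
If $c_0$ is small enough, there is a constant $C_1$ such that the following hold
together with probability at least $1-\alpha$.
\begin{itemize}
\item[(a)] The true collection is feasible, and $\hat A(w)\le2|w|^2A(\Phi(w))$ on $\cW$.
\item[(b)] Every $\zeta$ with $\im\zeta>0$ and $D(\zeta)\le N/C_1$ belongs to $\Phi(\cW)$.
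\end{itemize}
\end{lemma}
\begin{proof}
Let $\hat\gamma_k$ be the eigenvectors of $S$. Lemma~\ref{huber}, Lemma~\ref{chain}
applied conditionally, and a union bound over $k$ give
\[
|\hat\theta^{\T}WH\tilde a|\le C\sigma\sqrt{\ell/n}\,\|H\tilde a\|\ \text{ for all }w,
\qquad
\max_k|\hat\gamma_k^{\T}S^{1/2}(\hat\beta-\beta)|\le C\sigma\sqrt{\ell/n}.
\]
Because $n\ge\ell/c_0$, these bounds, \eqref{loc} and $\|W-1\|\le0.1$ hold together with
probability at least $1-\alpha$. We work on this event.

(a) We have the identities
\begin{gather*}
\hat A(w)=\|W^{1/2}H\tilde a\|^2,\qquad\|E\tilde a\|^2=|w|^2A(\zeta),\\
|w|\,\|S^{1/2}(1-T_w)\beta\|=\|W^{1/2}HK\tilde\beta\|,\qquad
\|EK\tilde\beta\|^2=|w|^2\sigma^2Q(\zeta).
\end{gather*}
We also have
$\|S^{1/2}(1-T_w)(\hat\beta-\beta)\|\le C\sigma\sqrt{N\ell/n}\le C\sigma\sqrt{c_0}$. For small
$c_0$, the second bound in \eqref{loc} now yields the bound on $\hat A$. It also yields
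\eqref{F2} for the true collection.

Let $f=H\tilde a=E(\tilde a-\nu)$. Then
\[
Wf=\tilde a+Kf/w=\zeta(\zeta-K)^{-1}\tilde a-K(\zeta-K)^{-1}\nu .
\]
Since $\ba^{\T}T_w\hat\beta=(\tilde\beta+\hat\theta)^{\T}Wf$, we obtain
\begin{align*}
\Big|\ba^{\T}T_w\hat\beta-\sum_{j\in J}\frac{\tilde a_j\tilde\beta_j\zeta}{\zeta-\tau_j}\Big|
&\le|\hat\theta^{\T}Wf|+\sigma\sqrt{uQ(\zeta)}\,\|\nu\|_\infty\\
&\le C\sqrt{\bar u\ell\,\hat A(w)\hat B(w)/n}.
\end{align*}
This implies \eqref{F1} when $c_0$ is small. We now fix $c_0$.

(b) Summing the squares of the second bound in \eqref{loc} over $v=e_j$ gives
$\|T_w\|_F^2\le C\|E\|_F^2\le CD(\Phi(w))$. Together with \eqref{basic}, this shows that
$\hat D(w)\le(C_1/2)D(\Phi(w))$ on $\cW$, for some $C_1$.

Let $D(\zeta)\le N/C_1$, and consider the set of $s\ge0$ with $\zeta+\ii s\in\Phi(\cW)$.
It contains all large $s$. Indeed, by \eqref{Phi} there are preimages
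$w_s\sim\ii s/(1-p/n)$, and $\hat D(w_s)\to p<N$. The set is closed, because by
\eqref{basic} the preimages in $\cW$ stay in a compact subset of the upper half-plane
while $s$ is bounded. The set is open, because any such preimage has
$\hat D\le N/2$, so it is interior to $\cW$, and $\Phi$ is an open map. The set is
therefore $[0,\infty)$.
\end{proof}

\begin{lemma}\label{height}
If $m\ge4p$ and $t>0$, then $D(t+\ii t\delta_m(t))\le4m\log(ep)$.
\end{lemma}
\begin{proof}
Let $\delta=\delta_m(t)$, and let $r_1\le\dots\le r_p$ be the ordered values of
$|\tau_l-t|/t$. If $r_d\le\sqrt{d/m}$, then $\delta\ge\sqrt{d/m}$ by definition. So
$r_d^2+\delta^2\ge d/m$ for every $d$. Hence
\[
D(t+\ii t\delta)\le p+\sum_d\frac{2r_d^2+2}{r_d^2+\delta^2}+\delta^{-2}
\le3p+2m\log(ep)+m .\qedhere
\]
\end{proof}

The last lemma is the extrapolation step. It needs no separation between the poles.

\begin{lemma}\label{extra}
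Let $r(\zeta)=\sum_{i=1}^kd_i/(\zeta-t_i)$ with $t_i>0$. Let $h_i>0$ and
$0\le q_i\le h_i$. Suppose that
\[
|r(\zeta)|^2\le\varepsilon^2A(\zeta)\Big(1+\sum_i\frac{q_i^2}{|\zeta-t_i|^2}\Big)
\]
whenever $\im\zeta>0$ and $D(\zeta)\le4(k+1)\max_iD(t_i+\ii h_i)$. Then
$|\sum_id_i|\le C\varepsilon k^{5/2}\max_iV(t_i,h_i)^{1/2}$.
\end{lemma}
\begin{proof}
Put $\zeta_i=t_i+2\ii h_i$ and $B(\zeta)=\prod_i(\zeta-t_i)/(\zeta-\zeta_i)$. Consider the
disks
\[
\mathbb D_i=\Big\{|\zeta-\zeta_i|^2\le\frac k{k+1}|\zeta-t_i|^2\Big\}
=\Big\{\im\zeta\ge h_i+\frac{|\zeta-t_i|^2}{4(k+1)h_i}\Big\}.
\]
The disk $\mathbb D_i$ has center $t_i+2\ii(k+1)h_i$ and radius $2h_i\sqrt{k(k+1)}$. On it,
$\im\zeta\ge h_i$ and $|\zeta-t_i|\le\sqrt{k+1}\,\im\zeta$. Thus, for real $\tau$,
\[
|\tau-t_i-\ii h_i|\le|\tau-\zeta|+|\zeta-t_i|\le2\sqrt{k+1}\,|\tau-\zeta| .
\]
Also $|\re\zeta|/\im\zeta\le t_i/h_i+\sqrt{k+1}$. So $D(\zeta)\le4(k+1)D(t_i+\ii h_i)$, and
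the hypothesis holds on every disk.

The rational function $rB$ has poles only at the points $\zeta_i$, each of which is
interior to its disk. Moreover, $\zeta r(\zeta)B(\zeta)\to\sum_id_i$ at infinity. By
Cauchy's theorem,
\[
\sum_id_i=\frac1{2\pi\ii}\oint_{\partial(\cup_i\mathbb D_i)}r(\zeta)B(\zeta)\,d\zeta .
\]
On this contour, $|\zeta-t_i|^2\le(1+1/k)|\zeta-\zeta_i|^2$ for every $i$. By the triangle
inequality we then have $h_i^2\le2|\zeta-\zeta_i|^2$. It follows that $|B|^2\le e$ and
$|B|^2q_i^2/|\zeta-t_i|^2\le2e$. Hence $|rB|\le C\varepsilon\sqrt{kA}$.

The mean of $|\tau-\zeta|^{-2}$ over the circle $\partial\mathbb D_i$ is
$\{(\tau-t_i)^2+4(k+1)h_i^2\}^{-1}$. So the mean of $A$ over this circle is at most
$V(t_i,h_i)/h_i^2$. The Cauchy--Schwarz inequality gives
$\int_{\partial\mathbb D_i}\sqrt A\,|d\zeta|\le CkV(t_i,h_i)^{1/2}$. Summing over $i$
completes the proof.
\end{proof}

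\begin{proof}[Proof of Theorem \ref{upper}]
Honesty follows from Lemma~\ref{band}(a). Work on the event of that lemma, take any
feasible collection, and let
\[
r(\zeta)=\sum_{i\le\bar u}\frac{d_i}{\zeta-t_i}
-\sum_{j\in J}\frac{\tilde a_j\tilde\beta_j}{\zeta-\tau_j}.
\]
Apply \eqref{F1} to both collections, and \eqref{F2} to the true one. With
Lemma~\ref{band} and \eqref{basic}, this gives
\[
|r(\zeta)|^2\le C\sigma^2N^{-1}A(\zeta)\{1+Q(\zeta)\}\qquad
\text{whenever }D(\zeta)\le N/C_1 .
\]
Choose $c_1\le1$ so small that $144\,\bar um\ell\le N/C_1$. Lemma~\ref{extra}, with
$k\le2\bar u$, then applies to any choice of heights such that $D\le12m\ell$ at each
lifted pole and the height at $\tau_j$ is at least $s_j$.

Give $t_i$ the height $t_i\delta_m(t_i)$, and give $\tau_j$ the height
$s_j\vee\tau_j\delta_m(\tau_j)$. Lemma~\ref{height} shows that these choices are allowed.
By Proposition~\ref{reg}, every resulting value of $V$ is at most $C(v_e+\Lambda_m)$.
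Therefore
\[
\Big|\sum_id_i-\ba^{\T}\beta\Big|\le C\sigma\bar u^{5/2}\sqrt{(v_e+\Lambda_m)/N},
\]
which proves the length bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Rescale so that $\sigma=1$. Let $P_{\theta,\Delta}$ be the normal regression model with
coefficient $K^{1/2}(\tilde\beta+\theta)$ and predictor covariance
$K^{-1/2}(1+\Delta)K^{-1/2}$. Its contrast is $\ba^{\T}\beta+\tilde a^{\T}\theta$.

Suppose that a mixture of laws $P_{\theta,\Delta}^n$ is within total variation $\eta$ of
$P^n$. Suppose also that each component belongs to $\cP(\bar u)$ and has
$|\tilde a^{\T}\theta|\ge g$. With $P$-probability at least $1-\alpha-\eta$, the interval
then contains a point at distance at least $g$ from $\ba^{\T}\beta$. Hence
$P(|\CI|\ge g)\ge1-2\alpha-\eta$. We construct such mixtures with the help of two facts.

First, let $q$ and $\Delta$ be supported on the indices outside $J$, and suppose that
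\begin{equation}\label{eig}
(1+\Delta)q=Kq/t\qquad\text{for some }t>0 .
\end{equation}
Then $K^{1/2}q$ and the vectors $e_j$, $j\in J$, are eigenvectors of the new covariance.
If $\theta$ is a multiple of $q$, the new envelope dimension is at most $u+1$.

Second, let $\varphi_\Delta$ be the $N(0,1+\Delta)$ density. A Gaussian integral gives
\begin{equation}\label{chi}
\int\varphi_\Delta\varphi_{\Delta'}/\varphi_0=\det(1-\Delta\Delta')^{-1/2}
\qquad\text{if }\|\Delta\|,\|\Delta'\|<1 .
\end{equation}

(a) Assume $v_e>0$ and write $Q_l=Q(\tau_l)$. One of the sets $\{l:Q_l=\infty\}$ and
$\{l:0<Q_l<\infty\}$ contributes at least half of $v_e$. On that set put
$\theta_l=\varepsilon(nv_e)^{-1/2}\tilde a_lQ_l/(1+Q_l)$, and put $\theta_l=0$ elsewhere.
Then
\[
\tilde a^{\T}\theta\ge(\varepsilon/2)\sqrt{v_e/n},\qquad
\sum_l\theta_l^2(1+1/Q_l)\le\varepsilon^2/n .
\]
For the first set, leave $\Sigma$ unchanged. The new coefficient still lies in the sum
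of at most $|J|$ eigenspaces, and the Kullback--Leibler divergence per observation is
$\|\theta\|^2/2$.

For the second set, define for $j\in J$
\[
f_j=e_j+\sum_{l:\,\theta_l\ne0}\frac{\theta_l}{Q_l}\,
\frac{\tau_j^2\tilde\beta_j}{(\tau_l-\tau_j)^2}\,e_l .
\]
Then $\sum_j\tilde\beta_jf_j=\tilde\beta+\theta$ and
$\sum_j\|f_j-Kf_j/\tau_j\|^2=\sum_l\theta_l^2/Q_l$. Let $F$ have columns $f_j$, so that
$F^{\T}F\succeq1$. Let $\Pi$ project onto $\mathrm{span}(K^{1/2}F)$, and take the new
covariance to be $\Pi\Sigma\Pi+(1-\Pi)\Sigma(1-\Pi)$. The new envelope dimension is at
most $|J|$.

The divergence of $N(0,\Sigma)$ from the new predictor law is
$-\frac12\sum_i\log(1-\varrho_i^2)$, where the $\varrho_i$ are the canonical correlations
between $\Pi\bx$ and $(1-\Pi)\bx$. These are the cosines of the principal angles between
$\mathrm{span}(F)$ and $\mathrm{span}(KF)^\perp$. If $\Pi_1$ projects onto the latter space,
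then
\[
\sum_i\varrho_i^2\le\|\Pi_1F\|_F^2=\sum_j\|\Pi_1(f_j-Kf_j/\tau_j)\|^2
\le\sum_l\theta_l^2/Q_l .
\]
The responses add $\|\theta\|^2/2$. In both cases, for small $\varepsilon$, the divergence
for the whole sample is at most $\varepsilon^2$. Pinsker's inequality proves (a).

(b) Let $L$ be a large constant depending on $\eta$. By Proposition~\ref{reg}, it
suffices to prove the bound with $\Lambda_{Ln}$ in place of $\Lambda_n$. Let $j$ attain
the maximum in $\Lambda_{Ln}$, and put $\delta=\delta_{Ln}(\tau_j)$. Let $d\ge Ln\delta^2$ be
the size of the cluster $\{l:|\tau_l-\tau_j|\le\delta\tau_j\}$.

Suppose first that $d\le2u+8$. Then $\Lambda_{Ln}\le(2u+8)V(\tau_j,\tau_j/\sqrt n)$. Move
$\tilde\beta_j$ away from zero by $\varepsilon/\sqrt n$. The resulting model has at most
$u+1$ nonzero coordinates, and its $v_e$ is at least
$\varepsilon^2V(\tau_j,\tau_j/\sqrt n)$. Apply the construction in (a) to this model. We
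obtain two members of $\cP(u+1)$, both within total variation $2\varepsilon$ of $P^n$,
whose contrasts differ by at least $(\varepsilon^2/2)\{V(\tau_j,\tau_j/\sqrt n)/n\}^{1/2}$.
One of them is at least half this distance from $\ba^{\T}\beta$, as required.

Now suppose that $d>2u+8$. Put $R=(1-K/\tau_j)/\delta$ and
$V_0=\sum_{l\notin J}\tilde a_l^2/(1+R_{ll}^2)$. Since $\Lambda_{Ln}\le V_0+v_e$, part (a)
lets us assume $V_0\ge\Lambda_{Ln}/2>0$. Let $b_l=V_0^{-1/2}\tilde a_l/(1+R_{ll}^2)$ for
$l\notin J$, and $b_l=0$ on $J$. Then $\|b\|^2+\|Rb\|^2=1$ and $\tilde a^{\T}b=\sqrt{V_0}$.

Consider the vectors that are supported on the cluster, vanish on $J$, and are
orthogonal to $\tilde a$, $b$, $Rb$ and $R^2b$. They form a space of dimension at least
$d-u-4\ge d/2$. Draw $\omega$ uniformly from its unit sphere. With
$\varepsilon=\sqrt{d/(Ln)}\in[\delta,L^{-1/2}]$, set
\begin{gather*}
q=\omega+d^{-1/4}b,\qquad\theta=\varepsilon d^{-1/4}q,\\
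\Delta=-\delta\,\frac{Rqq^{\T}+qq^{\T}R}{\|q\|^2}
+\delta\,\frac{q^{\T}Rq}{\|q\|^4}\,qq^{\T}.
\end{gather*}
Here $1\le\|q\|\le2$ and $\|Rq\|\le2$. We have $\Delta q=-\delta Rq$, so \eqref{eig} holds
with $t=\tau_j$. The contrast moves by exactly $\tilde a^{\T}\theta=\sqrt{V_0/(Ln)}$.

The vector $(K^{1/2}\bx,\,y-\bx^{\T}\beta)$ is standard normal under $P$. Under
$P_{\theta,\Delta}$ its covariance is $1+\bar\Delta$, where
\[
\bar\Delta=\begin{pmatrix}\Delta&(1+\Delta)\theta\\
\theta^{\T}(1+\Delta)&\theta^{\T}(1+\Delta)\theta\end{pmatrix}=YMY^{\T},
\qquad Y=\begin{pmatrix}q&Rq&0\\0&0&d^{-1/4}\end{pmatrix}.
\]
Here $M$ is a $3\times3$ matrix with $\|M\|\le C\varepsilon$, because
$(1+\Delta)\theta=\varepsilon d^{-1/4}(q-\delta Rq)$.

Let primes denote an independent draw. For $i=0,1,2$,
\[
q^{\T}R^iq'=\omega^{\T}R^i\omega'+d^{-1/2}b^{\T}R^ib,\qquad
\|R^i\omega'\|\le1,\qquad|b^{\T}R^ib|\le1 .
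\]
So $\Xi=\sqrt d\,\|Y^{\T}Y'\|$ satisfies $\|\Xi\|_{\psi_2}\le C$ and $\Xi^2\le Cd\le Cn$. For
large $L$,
\[
\det(1-\bar\Delta\bar\Delta')=\det(1-MY^{\T}Y'M'Y'^{\T}Y)
\ge\{1-C\Xi^2/(Ln)\}^3 .
\]
By \eqref{chi}, the $\chi^2$ divergence of the mixture from $P^n$ is at most
$\mathbb E\exp(C\Xi^2/L)-1$. This is less than $\eta^2$ when $L$ is large.

(c) Assume $\ba\ne0$. Keep $\Delta=0$ and put $\pi_l=|\tilde a_l|/\sqrt{v_h}$. Let $\lambda>0$
be small. If some $\pi_l\ge\lambda$, the single alternative $\theta=\varepsilon e_l/\sqrt n$
suffices. Otherwise take $\theta_l=\varepsilon n^{-1/2}\mathrm{sign}(\tilde a_l)B_l$, with
independent $B_l\sim\mathrm{Bernoulli}(\pi_l)$. Condition on the event that
$\sum_lB_l\le\sqrt p/\lambda$ and $\sum_l\pi_lB_l\ge1/2$. By the Markov and Chebyshev
inequalities, this event has probability at least $1-5\lambda$. On it, the envelope
dimension is at most $u+\sqrt p/\lambda$, and
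$\tilde a^{\T}\theta\ge(\varepsilon/2)\sqrt{v_h/n}$.

For one observation, the expected product of two likelihood ratios is
$\{(1-\theta^{\T}\theta')^2-\|\theta\|^2\|\theta'\|^2\}^{-1/2}$. For small $\varepsilon$, one plus
the $\chi^2$ divergence is therefore at most
\[
(1-5\lambda)^{-2}\exp(C\varepsilon^4/\lambda^2)
\prod_l\{1+\pi_l^2(e^{C\varepsilon^2}-1)\}.
\]
Since $\sum_l\pi_l^2=1$, this is below $1+\eta^2$ if we take $\lambda$ small and then
$\varepsilon$ small.

(d) Let $d=p-u$, and draw $\omega$ uniformly from the unit sphere of the coordinates
outside $J$. Fix $g>0$. For $t>\max_l\tau_l$, put
\[
q=(1-K/t)^{-1}\omega,\qquad\Delta=-\omega\omega^{\T}/(\omega^{\T}q),\qquad
\theta=gq/(\tilde a^{\T}q).
\]
Then $\omega^{\T}q>1$, equation \eqref{eig} holds, and $\tilde a^{\T}\theta=g$. By
\eqref{chi}, one plus the $\chi^2$ divergence of the mixture of the laws $P_{0,\Delta}^n$
is at most
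\[
\mathbb E\{1-(\omega^{\T}\omega')^2\}^{-n/2}
=\mathrm{Beta}\big(\tfrac12,\tfrac{d-1-n}2\big)\big/
\mathrm{Beta}\big(\tfrac12,\tfrac{d-1}2\big).
\]
This bound is free of $t$ and tends to one as $n/d\to0$.

The Kullback--Leibler divergence between $P_{0,\Delta}^n$ and $P_{\theta,\Delta}^n$ is
$ng^2q^{\T}Kq/\{2t(\tilde a^{\T}q)^2\}$. It tends to zero almost surely as $t\to\infty$,
because $\tilde a^{\T}\omega\ne0$ almost surely. By bounded convergence, the total
variation distance between the two mixtures tends to zero. Thus
$P(|\CI|\ge g)\ge1-2\alpha-\eta$ for every $g$, which proves (d).
\end{proof}

\begin{proof}[Proof of Corollary \ref{opt}]
The lower bound follows from parts (a) and (b) of Theorem~\ref{lower} with $\eta=0.1$.
The upper bound follows from Theorem~\ref{upper}, since Proposition~\ref{reg} gives
$\Lambda_m\le C(\bar u\ell)^4\Lambda_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{known}]
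Work on the event of Lemma~\ref{band}. Take a feasible collection and write
$Q'(\zeta)=\sum_iq_i^2/|\zeta-t_i|^2$. Fix $j\in J$. By Lemmas \ref{band} and \ref{height},
the points $\zeta_1=\tau_j+\ii h_j/9$ and $\zeta_2=\tau_j+\ii h_j$ belong to $\Phi(\cW)$. By
\eqref{F2}, $1+Q'$ and $1+Q$ agree within a factor of four at both points. Hence
\eqref{resolved} gives
\[
\frac{1+Q'(\zeta_1)}{1+Q'(\zeta_2)}\ge\frac1{16}\,\frac{1+Q(\zeta_1)}{1+Q(\zeta_2)}
\ge\frac{81}{32}>2 .
\]
If every $t_i$ were farther than $h_j$ from $\tau_j$, the left side would be at most two.
So each of the $u$ disjoint intervals contains some $t_i$. Since $\bar u=u$, every $t_i$
lies within $h_j\le s_j$ of some $\tau_j$ with $j\in J$.

Give both $t_i$ and this $\tau_j$ the height $s_j$. By \eqref{shift} and
Lemma~\ref{height}, each lifted pole has $D\le12m\ell$ and $V\le3v_e$. The argument for
Theorem~\ref{upper} now gives the result.
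\end{proof}

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}
\setlength{\itemsep}{0pt}}
\item Agterberg, J. (2023). Statistical inference for linear functions of eigenvectors with small eigengaps. arXiv:2308.02480.
\item Basa, J., Cook, R. D., Forzani, L. and Marcos, M. (2024). Asymptotic distribution of one-component partial least squares regression estimators in high dimensions. \emph{Canad. J. Statist.} 52.
\item Basu, S., Pollack, R. and Roy, M.-F. (2006). \emph{Algorithms in Real Algebraic Geometry}, 2nd ed. Springer.
\item Bellec, P. C. and Zhang, C.-H. (2023). Debiasing convex regularized estimators and interval estimation in linear models. \emph{Ann. Statist.} 51.
\item Cai, T. T. and Guo, Z. (2017). Confidence intervals for high-dimensional linear regression: minimax rates and adaptivity. \emph{Ann. Statist.} 45.
\item Cai, T. T. and Low, M. G. (2004). Minimax estimation of linear functionals over nonconvex parameter spaces. \emph{Ann. Statist.} 32.
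\item Cook, R. D. and Forzani, L. (2019). Partial least squares prediction in high-dimensional regression. \emph{Ann. Statist.} 47.
\item Cook, R. D., Helland, I. S. and Su, Z. (2013). Envelopes and partial least squares regression. \emph{J. R. Stat. Soc. B} 75.
\item Cook, R. D., Li, B. and Chiaromonte, F. (2010). Envelope models for parsimonious and efficient multivariate linear regression. \emph{Statist. Sinica} 20.
\item Cook, R. D. and Zhang, X. (2015). Foundations for envelope models and methods. \emph{J. Amer. Statist. Assoc.} 110.
\item Ding, S., Su, Z., Zhu, G. and Wang, L. (2021). Envelope quantile regression. \emph{Statist. Sinica} 31.
\item Eck, D. J. (2020). General model-free weighted envelope estimation. arXiv:2002.01003.
\item Eck, D. J. and Cook, R. D. (2017). Weighted envelope estimation to handle variability in model selection. \emph{Biometrika} 104.
\item Helland, I. S. (1990). Partial least squares regression and statistical models. \emph{Scand. J. Statist.} 17.
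\item Jin, Z., Ying, Z. and Wei, L. J. (2001). A simple resampling method by perturbing the minimand. \emph{Biometrika} 88.
\item Knowles, A. and Yin, J. (2017). Anisotropic local laws for random matrices. \emph{Probab. Theory Related Fields} 169.
\item Koltchinskii, V., L\"offler, M. and Nickl, R. (2020). Efficient estimation of linear functionals of principal components. \emph{Ann. Statist.} 48.
\item Leeb, H. and P\"otscher, B. M. (2005). Model selection and inference: facts and fiction. \emph{Econometric Theory} 21.
\item Mestre, X. (2008). Improved estimation of eigenvalues and eigenvectors of covariance matrices using their sample estimates. \emph{IEEE Trans. Inform. Theory} 54.
\item Onatski, A., Moreira, M. J. and Hallin, M. (2013). Asymptotic power of sphericity tests for high-dimensional data. \emph{Ann. Statist.} 41.
\item Rudelson, M. and Vershynin, R. (2015). Small ball probabilities for linear images of high-dimensional distributions. \emph{Int. Math. Res. Not.} 2015.
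\item Silverstein, J. W. (1995). Strong convergence of the empirical distribution of eigenvalues of large dimensional random matrices. \emph{J. Multivariate Anal.} 55.
\item Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge University Press.
\item Warren, H. E. (1968). Lower bounds for approximation by nonlinear manifolds. \emph{Trans. Amer. Math. Soc.} 133.
\item Xie, J. and Huang, D. (2026). Linear functional testing with general loadings in sparse regression: separation rates and computational barriers. arXiv:2605.21360.
\item Zhang, X. and Mai, Q. (2018). Model-free envelope dimension selection. \emph{Electron. J. Stat.} 12.
\item Zhou, L., Cook, R. D. and Zou, H. (2020). Enveloped Huber regression. arXiv preprint, November 2020. Revised version in \emph{J. Amer. Statist. Assoc.} 119 (2024), 2722--2732.
\end{list}}

\end{document}
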